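\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fr}{\operatorname{frac}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\large{\bf Universal switching in heteroclinic networks\\ with real eigenvalues}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that real eigenvalues place no restriction on the order in which typical trajectories visit selected nodes of a heteroclinic network. We construct a one-parameter family of cubic vector fields sharing one asymptotically stable network, with real and simple eigenvalues at all nodes. Every probability measure on sequences of the selected nodes is, for some parameter value, the limit in total variation of the law of the itinerary of a random point near the network. In the same family, every infinite word is spelled, one letter per circuit, by an aperiodic path that attracts an open set of asymptotically full measure. This settles the existence of stable aperiodic paths, left open by Bick and Lohse.
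\end{abstract}

\section{Introduction}
A trajectory near a heteroclinic network spends long periods close to equilibria and moves quickly between them. Where a node has several outgoing connections, the trajectory takes one of them. The study of switching asks which sequences of such choices occur, and for how many initial conditions.

Complex eigenvalues can make every sequence possible, see Aguiar et al.\ \cite{ACL}. Homburg and Knobloch \cite{HK} obtain the same conclusion for certain symmetric homoclinic networks in $\R^5$. For real and simple eigenvalues, the literature points the other way. Kirk and Silber \cite{KS} find that trajectories change cycles at most once in their network. Aguiar \cite{Aguiar} and Castro and Lohse \cite{CL} identify obstructions to switching along a common connection. The latter authors conclude that switching is severely constrained unless some eigenvalue is complex. Castro and Garrido-da-Silva \cite{CG} argue that in a wide class of networks with real eigenvalues some paths are never followed.

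Such results do not describe what a typical trajectory does. Irregular behaviour has been seen numerically by Postlethwaite and Dawes \cite{PD} and by Podvigina \cite{Podvigina}. Motivated by this, Bick and Lohse \cite{BL} define stability for an arbitrary infinite path. They prove that at most countably many paths in a network attract sets of positive measure, and they leave the construction of an aperiodic example open. A related problem is to design networks with prescribed switching statistics. Ashwin and Postlethwaite \cite{AP} approach it with noise, and Morrison and Young \cite{MY} with chaotic networks.

In this paper we determine which statistics are possible without noise: all of them. We record the visits to a set of marked nodes, as the words in $L$ and $R$ record visits to the two cycles of the Bowtie network in \cite{CL}. A single one-parameter family, generated by the simplex method of \cite{AP}, then realizes \emph{every} stochastic process on a given finite alphabet (Theorem \ref{main}). The process need not be Markov, stationary or computable, and the realization holds for the entire infinite itinerary. The same family has stable aperiodic paths spelling any prescribed word (Theorem \ref{path}). The parameter changes only transverse eigenvalues. We do not claim that all paths through the unmarked nodes are followed, so the results above are not contradicted.

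Our construction uses some known ideas. Piecewise linear descriptions of the flow in logarithmic coordinates are classical, see Alishah et al.\ \cite{ADP}. The triangles in our network are the $\Delta$-cliques of Podvigina et al.\ \cite{PCL}. Piecewise affine maps that compute go back to Moore \cite{Moore}, and storing a sequence in the digits of one coefficient to Siegelmann and Sontag \cite{SS}. Andrade et al.\ \cite{AFP} simulate Turing machines on invariant submanifolds of replicator dynamics. Open sets with prescribed symbolic behaviour arise near homoclinic tangencies in the work of Colli and Vargas \cite{CV} and Kiriki et al.\ \cite{KNS}. There the system is perturbed infinitely often, and the code is prescribed on a set of times of density one. The new ingredients here are a cycle with detours that performs any given product of piecewise linear folds, and a product of folds that reads an arbitrary sequence stably.

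Section \ref{prelim} fixes notation. Section \ref{universal} states the results and introduces cycles with detours. Section \ref{dynamics} constructs the network and proves the results, and Section \ref{conclusion} discusses their limits. Two estimates on the flow are proved in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}
We work with $\mathbb{Z}_2^n$-equivariant vector fields whose nodes $\pm\xi_v$ lie on the coordinate axes. Symmetric copies of nodes and connections are identified. A trajectory \emph{visits} the node $v$ while $|x_v|>|x_w|$ for all $w\neq v$.

Let $\LL$ be a finite alphabet. Suppose a network $X$ has a \emph{base node} and a \emph{marked node} $\xi_L$ for each $L\in\LL$. The \emph{itinerary} of a point is the word, finite or infinite, that lists its visits to marked nodes after its first visit to the base node. The base node serves only to discard an incomplete first circuit. We write $B_\varepsilon(X)$ for the $\varepsilon$-neighbourhood of $X$ in $\R^n$.

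\begin{definition}
A Borel probability measure $\nu$ on $\LL^\N$ is the \emph{switching law} of $X$ if the law of the itinerary of a uniformly distributed point of $B_\varepsilon(X)$ converges to $\nu$ in total variation as $\varepsilon\to0$.
\end{definition}

The limit is the one used to define essential asymptotic stability, see Melbourne \cite{Melbourne}. Following \cite{BL}, an infinite path is \emph{fragmentarily asymptotically stable} (f.a.s.) if, in every neighbourhood of the network, a set of positive measure stays in that neighbourhood and converges to the network along a shift of the path. A path is \emph{aperiodic} if it is not eventually periodic.

\subsection{The simplex method}\label{simplex}
The vector fields of \cite{AP} have the form
\begin{equation}\label{ode}
\dot x_w=x_w\Big(1-|x|^2+\mu\sum_v a_{vw}x_v^2\Big),\qquad a_{vv}=0,
\end{equation}
where we have included a scale $\mu>0$. The eigenvalues at $\xi_v$ are $-2$ and $\mu a_{vw}$, $w\ne v$. Put $D=|x|^2$, $y_w=x_w^2/D$ and $\bar a(y)=\sum a_{vw}y_vy_w$. After the time change with factor $2\mu D$,
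\begin{equation}\label{rep}
\dot y_w=y_w\Big(\sum_v a_{vw}y_v-\bar a(y)\Big),\qquad
\dot D=\mu^{-1}-(\mu^{-1}-\bar a(y))D .
\end{equation}
The first equation is the replicator equation on the simplex, and it alone determines itineraries.

We always take $\mu$ small. Along each orbit $y(t)$, the second equation then has a unique bounded solution, whose value at time zero is
$$
D_*(y)=\mu^{-1}\int_{-\infty}^0\exp\Big(-\int_t^0\big(\mu^{-1}-\bar a(y(t'))\big)\,dt'\Big)\,dt .
$$
All other solutions approach it exponentially. The function $D_*$ is positive. It is $C^1$ because the derivative of the replicator flow grows at an exponential rate independent of $\mu$. Thus $\{|x|^2=D_*(y)\}$ is an attracting $C^1$ sphere, and an asymptotically stable union of faces of the simplex lifts to an asymptotically stable subset of this sphere.

In the open simplex we use $u_w=-\log y_w$ and $Y_v(t)=\int_0^t y_v$. They satisfy
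\begin{equation}\label{log}
u_w(t)=u_w(0)-\sum_v a_{vw}Y_v(t)+\int_0^t\bar a .
\end{equation}
We write $Z^+=\max(Z,0)$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Universal switching}\label{universal}
\begin{theorem}\label{main}
For every finite alphabet $\LL$ there are a dimension $n$, a family \eqref{ode} with coefficients affine in $\theta\in[0,1]$, and a heteroclinic network $X\subset\R^n$ with a base node and marked nodes, such that:
\begin{enumerate}
\item[(a)] for every $\theta$, the network $X$ is asymptotically stable and the eigenvalues at each node are real, simple and non-zero; neither $X$ nor the flow on $X$ depends on $\theta$;
\item[(b)] every Borel probability measure on $\LL^\N$ is the switching law of $X$ for some $\theta$.
\end{enumerate}
\end{theorem}

The network consists of a main cycle with detours, some of which pass through marked nodes. The next result controls all connections taken by a trajectory.

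\begin{theorem}\label{path}
In the same family, for every word $L_1L_2\ldots\in\LL^\N$ there are a parameter $\theta$, an aperiodic path $\mathbf q$ of one-dimensional connections, and open sets $U_\varepsilon\subset B_\varepsilon(X)$, such that:
\begin{enumerate}
\item[(a)] in its $k$-th circuit, $\mathbf q$ visits exactly one marked node, namely $\xi_{L_k}$;
\item[(b)] after at most three circuits, every trajectory starting in $U_\varepsilon$ follows $\mathbf q$, and its distance to the connections of $\mathbf q$ tends to zero;
\item[(c)] $\vol U_\varepsilon/\vol B_\varepsilon(X)\to1$ as $\varepsilon\to0$.
\end{enumerate}
In particular, $\mathbf q$ is an aperiodic f.a.s.\ path.
\end{theorem}

Convergence in total variation applies to events that involve the whole future. Theorem \ref{main} therefore gives the following at once.

\begin{corollary}
For every ergodic shift-invariant measure $\nu$ on $\LL^\N$ there is $\theta$ such that the proportion of points of $B_\varepsilon(X)$ with a $\nu$-generic itinerary tends to one. For any countable family of distinct infinite words $W_j$, and weights $p_j$ with sum one, there is $\theta$ such that the proportion with itinerary exactly $W_j$ tends to $p_j$ for all $j$.
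\end{corollary}

\subsection{Cycles with detours}\label{detours}
A \emph{fold} $(\ell,b)$ of $\R^d$ is a map
$$
z\mapsto z+\ell(z)^+\,b,\qquad \ell\text{ linear},\quad b\in\R^d,\quad 1+\ell(b)>0 .
$$
We call $\ell$ its \emph{test}. Take folds $(\ell_i,b_i)$ and numbers $\lambda_i\in\{1/2,3/4\}$, indexed by $i=1,\dots,P$ modulo $P$, with $P\geq3$. We associate with them $n=3P$ nodes $\alpha_i,\gamma_i,\beta_i$ and the connections
$$
[\alpha_i\to\beta_i\to\alpha_{i+1}]\quad\text{(main cycle)},\qquad
[\alpha_i\to\gamma_i\to\beta_i]\quad\text{(detours)}.
$$
For the main nodes $w\in\{\alpha_j,\beta_j\}$ choose rationally independent numbers $k_w\in(1,2)$. Let $K\ge64$ be large. For a main node $w$ and $v\neq w$ set $a_{vw}=-Kk_w$, with the exceptions
$$
a_{\alpha_i\beta_i}=a_{\beta_i\alpha_{i+1}}=1,\qquad
a_{\gamma_i\beta_i}=\frac1{\lambda_i},\qquad
a_{\gamma_i\alpha_i}=-\frac{1+\ell_i(b_i)}{\lambda_i}.
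$$
In the directions of the detours set
\begin{equation}\label{mix}
a_{v\gamma_j}=\lambda_j(a_{v\alpha_j}+a_{v\beta_j})+
\begin{cases}\ell_j(b_i)&\text{if }v=\gamma_i,\\0&\text{if $v$ is a main node.}\end{cases}
\end{equation}
This is consistent with $a_{\gamma_j\gamma_j}=0$.

The purpose of \eqref{mix} is the following exact identity. Define
$$
Z_j=\lambda_j(u_{\alpha_j}+u_{\beta_j})-u_{\gamma_j},\qquad z(t)=\sum_iY_{\gamma_i}(t)\,b_i .
$$
Then \eqref{log} gives
\begin{equation}\label{key}
Z_j(t)=Z_j(0)+\ell_j(z(t))+(2\lambda_j-1)\int_0^t\bar a .
\end{equation}
We shall see that the time spent at $\gamma_j$ is $Z_j^+$ up to a bounded error. Passing the $j$-th detour thus applies the $j$-th fold to $z$.

By a \emph{face} we mean an ordered \emph{triangle} $(\alpha_i,\gamma_i,\beta_i)$ or an ordered \emph{link} $(\beta_i,\alpha_{i+1})$, and also the corresponding face of the simplex. Its first node is its \emph{entry} and its last node is its \emph{exit}. For large $K$, every face $F$ has these properties:
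\begin{enumerate}
\item[(P1)] for $v\in F$, the function $w\mapsto a_{vw}$ is strictly increasing on $F$;
\item[(P2)] $a_{vw}\le-K/4$ if $v\in F$ is not the exit and $w\notin F$, and also if $v$ is the exit and $w\in F\setminus\{v\}$;
\item[(P3)] $a_{vw}\le2$ always, and $a_{vw}\le1$ if $v$ is a main node.
\end{enumerate}
For (P1), the rows of a triangle are $(0,\lambda_i,1)$, $(a_{\gamma_i\alpha_i},0,1/\lambda_i)$ and $-Kk_{\alpha_i}(1,\lambda_i,0)$. Those of a link are $(0,1)$ and $(-Kk_{\beta_i},0)$. Each entry in (P2) is $-K$ times a number at least $1/2$, plus a term bounded independently of $K$.

Let $X$ be the lift of the union of all faces to the invariant sphere. By (P1), the ratio of any two non-zero coordinates is strictly monotone within a face. So every orbit in $X$ is a node or a connection. The interior of a triangle consists of connections from $\alpha_i$ to $\beta_i$.

The next two lemmas are proved in Appendix \ref{app}. Their constants depend only on the coefficients.

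\begin{lemma}\label{passage}
Let $F$ be a face with exit $v'$, let $H$ be large, and suppose $u_w(0)\ge H$ for all $w\notin F$. Then there is a time $\tau$ with $Y_{v'}(\tau)=H/4$, and:
\begin{enumerate}
\item[(i)] on $[0,\tau]$ we have $\sum_{w\notin F}y_w(t)\le ne^{-H/4-t}$, and $\log(y_w/y_v)$ increases at a rate at least $c$ whenever $v$ precedes $w$ in $F$;
\item[(ii)] $\int_0^\tau(1-\max_vy_v)\le C$ and $\int_0^\tau|\bar a|\le C$;
\item[(iii)] $u_w(\tau)\ge H/2$ for all $w\ne v'$, and $u_w(\tau)\ge2H$ if $u_w(0)\ge H$ for all $w$ other than the entry;
\item[(iv)] the first and second derivatives of $\tau$ and $u(\tau)$ with respect to $u(0)$ are bounded by $C$, as is the inverse of the derivative of the flow at each fixed time in $[0,\tau]$.
\end{enumerate}
If some coordinates $y_w$ vanish, then (i)--(iii) still hold for the others, except that $\tau$ may be infinite.
\end{lemma}

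We call $[0,\tau]$ a \emph{passage} through $F$ at \emph{level} $H$. By (iii), it is followed by passages through the subsequent faces at levels $H/2,H,2H,\ldots$, each starting near its entry.

\begin{lemma}\label{triangle}
Consider a passage through the $i$-th triangle with $u_w(0)\ge H$ for all $w\ne\alpha_i$. Put $Z=Z_i(0)$ and $T=Y_{\gamma_i}(\tau)$. Then $T=Z^+ +O(1)$. Moreover:
\begin{enumerate}
\item[(i)] if $Z\le-C$, then $\gamma_i$ is not visited and $T+\sup y_{\gamma_i}\le Ce^{Z}$;
\item[(ii)] if $Z\ge C$, then $\gamma_i$ is visited exactly once, $\sup\min(y_{\alpha_i},y_{\beta_i})\le Ce^{-cZ}$, and
$$T=Z+\kappa_i+O(e^{-cZ}+e^{-H/4}),$$
where $\kappa_i$ does not depend on the trajectory.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{stable}
For large $K$ and small $\mu$, the network $X$ is asymptotically stable, and the eigenvalues at each node are real, simple and non-zero. The choices of $K$ and $\mu$ are uniform when the numbers $\ell_j(b_i)$ range over a compact set with $1+\ell_i(b_i)>0$.
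\end{proposition}
\begin{proof}
A point close to $X$ satisfies the hypothesis of Lemma \ref{passage} for some face and some large $H$. By (i), its trajectory stays close to the faces. It converges to their union, because either the levels tend to infinity or some passage never ends.

At each node, the coefficients that stay bounded as $K\to\infty$ are non-zero and distinct. The others are affine in $K$ with negative slopes, which are distinct by rational independence. Finally, $\mu|a_{vw}|<2$ separates the radial eigenvalue from the rest.
\end{proof}

\section{Dynamics near the universal network}\label{dynamics}
We now choose the folds. They act on $z=S\cdot(1,r)\in\R^{10}$, where $S>0$ is a scale and
$$
r=(h_1,h_2,h_3,g,p,q,\zeta,\rho,\omega)
$$
consists of nine \emph{registers}. An affine function $\ell(r)$ is identified with the linear function $S\ell(r)$ of $z$. A fold whose vector has no $S$-component then acts as $r\mapsto r+\ell(r)^+b$. We use the maximum norm for $r$, and $e_j$ denotes the unit vector of register $j$.

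The registers $h_1,h_2,h_3$ read the digits of $\theta$, the flag $g$ stores the latest decision, and $(p,q)$ is a clock. The digits specify intervals with centre $\zeta$ and radius $\rho$. A marked node is visited when $\omega$ lies in the current interval. The register $\omega$ carries the randomness of the initial condition.

\subsection{A return map that reads the parameter}
A \emph{selection by a register $r_j$} is specified by thresholds $t_1<\dots<t_e$ and orientation-preserving affine maps $\Psi_0,\dots,\Psi_e$ of the registers other than $r_j$ and $\omega$. It applies $\Psi_i$ when $r_j$ exceeds exactly $i$ thresholds. The case $e=0$ is an unconditional affine map.

\begin{lemma}\label{select}
Let $R>0$. On the set where $|r|\le R$ and $r_j$ has distance at least $1/10$ from the thresholds, a selection equals a product of folds that change neither $S$ nor $\omega$. On this set all tests have modulus at least $1$, and their signs depend only on which $\Psi_i$ is selected.
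\end{lemma}
\begin{proof}
Apply $\Psi_0$, and then, for each $i$ in turn, apply $\Psi_i\Psi_{i-1}^{-1}$ if $r_j>t_i$. Each of these maps is a product of translations, transvections and positive dilations of one register. Each factor has the form $r\mapsto r+\ell(r)b$, where the linear part of $\ell$ exceeds $-1$ at $b$. To apply a factor exactly when $r_j>t$, use the two folds
$$
\big(\ell+G(r_j-t),\,b\big),\qquad\big(G(r_j-t),\,-b\big).
$$
For large $G$, both tests have the sign of $r_j-t$ and modulus at least $1$ on the bounded set in question. For an unconditional factor replace $G(r_j-t)$ by $G$.
\end{proof}

A \emph{digit} is a triple $(\sigma,\sigma',L)$ with $\sigma,\sigma'\in\{-1,1\}$ and $L\in\LL\cup\{\emptyset\}$. Number the digits $0,\dots,M-1$, with $0$ standing for $(1,1,\emptyset)$. Put $B=20M$ and $\Lambda=B^{20}$. A \emph{tape} is a sequence of digits $d_0,d_1,\ldots$ with $d_0=d_1=0$. It defines
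$$
\theta_k=\sum_{j\ge0}2d_{k+j}B^{-j},\qquad \theta=\theta_0\in[0,1].
$$
Note that $0\le\theta_k-2d_k<1/10$ and $\theta_{k+1}=B(\theta_k-2d_k)$. In particular $\theta_1=B\theta$.

Selections by $h_i$ or by $g$ use the thresholds $1,3,\dots,2M-3$ and so select a digit $d$. The operation $\mathrm{Read}(h_i)$ consists of three instructions:
\begin{itemize}
\item $g\leftarrow g/B$;
\item selecting $d$ by $h_i$, set $g\leftarrow g+2d$;
\item selecting $d$ by $g$, set $h_i\leftarrow B(h_i-2d)$.
\end{itemize}
Suppose $|g|\le2M$ and $|h_i-\theta_k|\le1/10$. Then both selections choose $d_k$ with the margin required in Lemma \ref{select}. Afterwards $|g-2d_k|\le1/10$, and the new value of $h_i-\theta_{k+1}$ is $B$ times the old value of $h_i-\theta_k$.

One \emph{round} consists of the following steps.
\begin{enumerate}
\item Perform $\mathrm{Read}(h_2)$, $\mathrm{Read}(h_2)$, $\mathrm{Read}(h_1)$.
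\item Selecting $(\sigma,\sigma',L')$ by $g$, set $\zeta\leftarrow(\zeta+\sigma)/2$ and $\rho\leftarrow\rho/2+\sigma'$. Then do the following for each $L\in\LL$ in turn. Subtract $|\omega-\zeta|$ from $\rho$, using the folds $(\pm(\omega-\zeta),-e_\rho)$. Selecting by $g$, subtract a further $5$ if $L'\ne L$. Apply the fold $(\rho,0)$, whose detour node is the \emph{marked node} $\xi_L$. Then undo the subtractions in the same way.
\item Set $h_3\leftarrow h_3/\Lambda$ and apply the fold $(1,(1-1/\Lambda)\theta e_{h_3})$.
\item Set $g\leftarrow g/B$. Selecting by $p$, add $2$ to $g$ if $p>1/2$. Then, selecting by $g$, set
$$
\begin{array}{ll}
(p,q)\leftarrow(4p,\,q/16)&\text{if }g<1,\\
(p,q,h_1,h_2,h_3)\leftarrow(q/4,\,p,\,h_2,\,h_3,\,-h_1)&\text{if }g>1.
\end{array}
$$
\item For each register $r_j$ apply the folds $(r_j+R+1,(\Lambda-1)e_j)$ and $(R+1,-(\Lambda-1)e_j)$. Finally apply $(S,(\Lambda-1)e_S)$.
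\end{enumerate}
Here $R$ is a bound for the registers during steps 1--4, for all $|r|\le B$ and $\theta\in[0,1]$. Both maps in step 4 preserve orientation. Step 5 multiplies $z$ by $\Lambda$ when $|r|\le R$.

Replace the selections by folds using Lemma \ref{select}. Number all the resulting folds $3,\dots,P$ and give them $\lambda_i=1/2$. Let $\FF$ be their composition and $\Phi$ the induced map on $r$. In front of them place two \emph{starting folds}
$$
(\ell_1,b_1)=(\ell_2,b_2)=\big(-S/2,\,(1,r_*)\big),\qquad \lambda_1=\lambda_2=3/4,
$$
where
$$
r_*=(B\theta,\theta,\theta,0,1,1,1,2,0).
$$
Subsection \ref{detours} turns these $P$ folds into a family \eqref{ode} with a network $X$. The base node is $\beta_P$.

The tests do not depend on $\theta$, the vectors $b_i$ are affine in $\theta$, and the numbers $\ell_i(b_i)$ are constant. Hence the coefficients are affine in $\theta$, and those within a face are constant. With Proposition \ref{stable}, this proves Theorem \ref{main}(a).

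The next lemma shows that the tape is read correctly despite small errors. Given a tape with $d_k=(\sigma_k,\sigma_k',\cdot)$, define
$$
\hat\zeta_0=1,\quad\hat\rho_0=2,\qquad
\hat\zeta_k=(\hat\zeta_{k-1}+\sigma_k)/2,\quad\hat\rho_k=\hat\rho_{k-1}/2+\sigma_k' .
$$

\begin{lemma}\label{reader}
Let $E=B^{-6}$. Suppose $|r_1-r_*|\le E$, and $|r_{k+1}-\Phi(r_k)|\le E\Lambda^{-k}$ whenever $|r_k|\le B$. Then the following holds in every round $k\geq 1$, started from $r_k$.
\begin{enumerate}
\item[(i)] We have $|r_k|\le B$. All selections have the margin of Lemma \ref{select}, and their outcomes depend only on $k$ and the tape.
\item[(ii)] Step 2 selects $d_k$. Step 4 selects its second map exactly when $k+1$ is a power of $2$.
\item[(iii)] The register $\omega$ has a limit $\omega_\infty$ with $|\omega_\infty|\le2E$. The test of $\xi_L$ is at most $-2$ if $L$ is not the letter of $d_k$. Otherwise it differs from $\hat\rho_k-|\omega_\infty-\hat\zeta_k|$ by at most $2^{-k}$.
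\end{enumerate}
\end{lemma}
\begin{proof}
For $m=1,2,4,\ldots$, call the rounds $k=m+i$, $0\le i<m$, \emph{stage $m$}. The ideal values at the start of such a round are
$$
h_1=\theta_k,\qquad h_2=\theta_{2i},\qquad p=4^{i+1-m},\qquad q=16^{-i}.
$$
In the last round of the stage we have $p=1$, and step 1 brings $h_2$ to $\theta_{2m}$. Step 4 then produces the ideal values for stage $2m$, provided $h_3=\theta$. We bound the deviations from these values by induction on the round, assuming that all earlier selections were correct.

The ratios of $p$ and $q$ to their ideal values are preserved or exchanged by $\Phi$. The ideal values in round $k$ are at least $16^{-k}$. So these ratios differ from $1$ by at most $E+\sum_k16^{k+1}E\Lambda^{-k}<1/10$. Thus $p\ge0.9$ in the last round of a stage and $p\le0.3$ otherwise.

At the start of stage $m$ we have $|h_3-\theta|\le B$. Step 3 is applied $m$ times during the stage. Hence the value passed to $h_2$ differs from $\theta$ by at most
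$$B\Lambda^{-m}+2E\Lambda^{-m}.$$
This value is read $4m$ times in stage $2m$. It is then passed to $h_1$ and read $4m$ times in stage $4m$, after which it returns to $h_3$. The errors added meanwhile sum to at most $2E\Lambda^{-2m}$. Its deviation during these reads is therefore at most $3B\Lambda^{-m}B^{8m}<1/10$. The initial contents of $h_1$ and $h_2$ are read at most four times, so their deviations are at most $2EB^4<1/10$. The bound $|g|\le2M$ is preserved throughout. Hence the next selections are correct and have the required margin.

The map $\Phi$ does not change $\omega$, so $\omega$ is within $2E\Lambda^{-k}$ of its limit in round $k$. Step 2 halves the deviations of $\zeta$ and $\rho$. After it, they are within $2E2^{-k}$ of $\hat\zeta_k\in[-1,1]$ and $\hat\rho_k\in[-2,2]$. This gives (iii) and the remaining bounds on $r_k$.
\end{proof}

\subsection{Typical initial conditions}
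Fix a tape and the corresponding $\theta$. The triangles lift to disjoint closed $C^1$ surfaces and the links lift to curves. So the neighbourhoods of the links have relative volume $O(\varepsilon)$ in $B_\varepsilon(X)$, and we may ignore them.

The surface over the $i$-th triangle is a radial graph $\{f(\varphi)\varphi:\varphi\in S^2\}$ in a coordinate space $\R^3$. Near it write
$$
x=(f(\varphi)+\varepsilon h)\,(\varphi,\varepsilon\eta),\qquad\chi=(\varphi,\eta)\in S^2\times\R^{n-3}.
$$
The squared distance to the surface is $\varepsilon^2(f^2|\eta|^2+c(\varphi)^2h^2+o(1))$, with $c(\varphi)$ continuous and positive. The volume element is $\varepsilon^{n-2}(f^{n-1}+o(1))\,d\varphi\,d\eta\,dh$. Hence, for a uniform point of $B_\varepsilon(X)$, the law of $(i,\chi)$ converges in total variation to a law that is absolutely continuous in $\chi$.

Up to a set of arbitrarily small probability, this law is carried by finitely many closed coordinate balls $\OO$ on which no component of $\chi$ vanishes. We fix $i$ and one such ball. All constants may now depend on $\OO$, but not on $\varepsilon$ or on the round. With $s=2\log(1/\varepsilon)$ we have
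\begin{equation}\label{start}
u_w(0)=\log(1+\varepsilon^2|\eta|^2)+
\begin{cases}-\log\varphi_w^2&\text{for $w$ in the $i$-th triangle},\\ s-\log\eta_w^2&\text{otherwise.}\end{cases}
\end{equation}
We run the first passage at level $s/2$ and the later ones at levels $s/4,s/2,s,\ldots$.

\begin{lemma}\label{simulate}
Let $s$ be large and $\chi\in\OO$. There are consecutive times $t_1<t_2<\cdots$ at which passages through triangle $3$ begin, with $t_1$ the first or second such time, for which $z(t_k)=S_k(1,r_k)$ satisfies the following.
\begin{enumerate}
\item[(i)] We have $S_1=s_0+O(1)$, where $s_0\in\{s/2,3s/4\}$ depends only on $i$. Moreover $S_k\ge s\Lambda^{k-1}/3$.
\item[(ii)] The sequence $(r_k)$ satisfies the hypotheses of Lemma \ref{reader}.
\item[(iii)] In $[t_k,t_{k+1}]$, the value of $Z_j$ at the start of the passage through triangle $j\ge3$ is $S_k$ times the test of fold $j$ in round $k$, up to $O(1)$. For $j=1,2$ it is at most $-cs\Lambda^k$.
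\item[(iv)] The itinerary is the sequence of marked nodes visited after $t_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{start}, all $Z_j(0)$ are $O(1)$, except that $Z_j(0)=s/2+O(1)$ for $j\in\{1,2\}\setminus\{i\}$. In the first passage $y_{\gamma_i}/y_{\beta_i}$ is initially bounded and decays exponentially, so $z$ stays bounded. Passages through links change $z$ by $O(1)$. By \eqref{key} and Lemma \ref{triangle}, a later passage through a triangle $j\ge3$ applies the $j$-th fold to $z$, up to $O(1)$. Thus $z=O(1)$ until the trajectory enters triangle $1$ or $2$ through its entry. There are three cases.
\begin{itemize}
\item If $i\ge3$, the times spent at $\gamma_1$ and $\gamma_2$ are $s/2+O(1)$ and $s/4+O(1)$.
\item If $i=1$, the time spent at $\gamma_2$ is $s/2+O(1)$.
\item If $i=2$, the trajectory first goes round the cycle and then spends time $s/2+O(1)$ at $\gamma_1$. After that $Z_2=-s/4+O(1)$.
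\end{itemize}
Let $t_1$ be the start of the next passage through triangle $3$. In each case $z(t_1)=s_0(1,r_*)+O(1)$.

Suppose $S_k\ge s\Lambda^{k-1}/3$. The passages through triangles $3,\dots,P$ take $z(t_k)$ to $\FF(z(t_k))+O(1)$, since folds are Lipschitz. The same holds for partial compositions, which gives (iii) for $j\ge3$. The scale is now $\Lambda S_k+O(1)$. By \eqref{key} and Lemma \ref{passage}(ii), for $j=1,2$ we get
$$Z_j\le s/2-\Lambda S_k/2+Ck\le-cs\Lambda^k .$$
So $z(t_{k+1})=\FF(z(t_k))+O(1)$ and $S_{k+1}=\Lambda S_k+O(1)$. This proves (i) by induction. Dividing by $S_{k+1}$ gives $|r_{k+1}-\Phi(r_k)|\le C\Lambda^{-k}/s$ whenever $|r_k|\le B$, and (ii) follows.

Any visit to a marked node before $t_1$ precedes the first visit to $\beta_P$, which in turn precedes $t_2$. No marked node is visited in round $1$, because $d_1=0$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
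Take the tape with $d_{k+1}=(1,1,L_k)$ for $k\ge1$. Then $\hat\zeta_k=1$ and $\hat\rho_k=2$ for all $k$. By Lemma \ref{reader}, the tests $\pm(\omega-\zeta)$ are close to $\mp1$. In round $k+1$, the test of $\xi_{L_k}$ is at least $1/2$ and those of the other marked nodes are at most $-2$. All remaining tests of folds $3,\dots,P$ have modulus at least $1$, with signs determined by the round and the tape.

By Lemma \ref{simulate}(iii), every triangle in round $k$ is therefore entered with $|Z_j|\ge cs\Lambda^k$, and the sign of $Z_j$ is independent of $i$, $\OO$ and $\chi$. These signs, from $t_2$ on, define a path $\mathbf q$ satisfying (a).

By Lemmas \ref{passage}(i) and \ref{triangle}, the trajectory follows $\mathbf q$. Its distance to the connections of $\mathbf q$ tends to zero as $k\to\infty$, and is uniformly small for large $s$. One of the detours in step 4 is taken exactly when $k+1$ is a power of $2$, so $\mathbf q$ is aperiodic.

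Finally, let $U_\varepsilon$ consist of the points of $B_\varepsilon(X)$ with $\chi$ in the interior of one of finitely many balls $\OO$. If this collection grows sufficiently slowly as $\varepsilon\to0$, then (b) and (c) both hold.
\end{proof}

It remains to extract a uniform random variable from the initial condition. We write $\fr$ for the fractional part.

\begin{lemma}\label{seed}
Let $\chi$ have a fixed absolutely continuous law on $\OO$. As $s\to\infty$, we have $\omega_\infty\to0$ uniformly, and the law of $\fr(1/\omega_\infty)$ converges in total variation to the uniform law on $[0,1)$.
\end{lemma}
\begin{proof}
Let $j,j'$ be the two folds of step 5 that act on $\omega$. Put $\Omega=Z_j-Z_{j'}$ and $\Sigma=Z_P$, with values $\Omega_k,\Sigma_k$ at time $t_k$. By \eqref{key}, the function $\Omega$ differs from the $\omega$-component of $z$ by a bounded quantity that is constant in time. The same is true of $\Sigma$ and $S$. In particular,
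$$
\dot\Omega=(\Lambda-1)(y_{\gamma_j}-y_{\gamma_{j'}}),\qquad
\dot\Sigma=(\Lambda-1)y_{\gamma_P}+y_{\gamma_1}+y_{\gamma_2}.
$$
In round $k$ all levels are at least $c2^ks$. The triangles $j,j',P$ are entered with $Z\ge cs\Lambda^k$, and the triangles $1,2$ with $Z\le-cs\Lambda^k$. Between $t_k$ and the passage through triangle $P$, the scale $S$, and hence $Z_{j'}$ and $\Sigma$, change only by $O(e^{-c2^ks})$. Lemma \ref{triangle} now yields
$$
\Omega_{k+1}=\Lambda\Omega_k+\kappa+\epsilon_k,\qquad
\Sigma_{k+1}=\Lambda\Sigma_k+\kappa'+\epsilon_k',\qquad
|\epsilon_k|+|\epsilon_k'|\le Ce^{-c2^ks},
$$
with $\kappa,\kappa'$ independent of $\chi$, $k$ and $s$.

By Lemma \ref{passage}(iv), the second derivatives of $\epsilon_k$ and $\epsilon_k'$ with respect to $\chi$ are bounded by $C^k$. The interpolation inequality
$$\|Df\|_\infty\le C\big(\|f\|_\infty^{1/2}\|D^2f\|_\infty^{1/2}+\|f\|_\infty\big)$$
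on $\OO$ shows that the sum of their $C^1$ norms over $k$ tends to zero as $s\to\infty$.

The function $\Omega_1$ is bounded in $C^2(\OO)$, and $\Sigma_1-s_0$ is bounded in $C^1(\OO)$. Since $\omega_\infty=\lim\Omega_k/\Sigma_k$, we obtain
\begin{equation}\label{psi}
\psi_s:=s_0\,\omega_\infty=\Omega_1+\frac{\kappa}{\Lambda-1}+o(1)\quad\text{in }C^1(\OO).
\end{equation}
This proves the first claim.

Next we show $|\nabla\Omega_1|\ge c$. Because $\lambda_j=\lambda_{j'}=1/2$, the function $\Omega$ is a non-zero linear functional of $u$ modulo the vector $(1,\dots,1)$. By \eqref{start}, the map from $\chi$ to $u(0)$ modulo this vector has a derivative with uniformly bounded inverse. By Lemma \ref{passage}(iv), so does the flow at the fixed time $t_1$, which involves a bounded number of passages. The dependence of $t_1$ on $\chi$ adds the term $\dot\Omega(t_1)\nabla t_1=O(e^{-s/4})$. The lower bound follows.

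By \eqref{psi} and the Arzel\`a--Ascoli theorem, every sequence $s\to\infty$ has a subsequence along which $\psi_s$ converges in $C^1$ to a function $\psi$ without critical points. Locally we may use $\psi_s$ as one coordinate on $\OO$. The change of variables formula then shows that the law of $\psi_s$ converges in total variation to that of $\psi$, which is absolutely continuous. So the law of $1/\psi_s$ converges in total variation to that of an absolutely continuous variable $V$.

Finally, $\fr(s_0V)$ becomes uniform in total variation as $s_0\to\infty$. This is clear when the density of $V$ is a step function, and follows in general by approximation in $L^1$. Since $1/\omega_\infty=s_0/\psi_s$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\nu$ be given. Subdivide $[0,1)$ successively into half-open intervals $J_W$, indexed by finite words $W$, so that the length of $J_W$ is the $\nu$-measure of the cylinder of $W$. For $t\in[0,1)$, let $Q(t)\in\LL^\N$ be the sequence whose prefixes $W$ satisfy $t\in J_W$. Then $Q$ maps Lebesgue measure to $\nu$.

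For each integer $N$ with $|N|\ge2$, and each non-empty word $W$ with $J_W\neq\emptyset$, consider the interval
$$
\{\omega:\ 1/\omega-N\in\operatorname{int}J_W\}\subset(-1,1),
$$
labelled by the last letter of $W$. List these intervals as $I_1,I_2,\ldots$ in order of non-decreasing $|N|+|W|$. Suppose $0<|\omega|<1/2$ and $\omega$ is not an endpoint of any $I_j$. Then the labels of the intervals containing $\omega$, read in this order, spell $Q(\fr(1/\omega))$.

Let $\mathcal N_j$ be the $\delta_j$-neighbourhood of the two endpoints of $I_j$. Choose $\delta_j>0$ so small that $\mathcal N_j$ is bounded away from $0$ and its image under $\omega\mapsto\fr(1/\omega)$ has measure at most $2^{-j}$. Choose $n_j\geq1$ with $16\cdot2^{-n_j}\le\delta_j$.

After $d_0=d_1=0$, the tape consists of blocks of lengths $n_1,n_2,\ldots$. Let the $j$-th block end at position $k_j\geq n_j$. Its last digit carries the label of $I_j$, and its other digits carry $\emptyset$. The sums $\sum_{l=1}^{n_j}\pm2^{-l}$ come within $2^{-n_j}$ of every point of $[-1,1]$. So we can choose the signs in the block such that $\hat\zeta_{k_j}$ is within $2\cdot2^{-n_j}$ of the centre of $I_j$, and $\hat\rho_{k_j}$ is within $4\cdot2^{-n_j}$ of its radius. This defines the tape, and hence $\theta$.

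Suppose $\omega_\infty\notin\bigcup_j\mathcal N_j$. The radius of $I_j$ minus the distance from $\omega_\infty$ to its centre has modulus at least $\delta_j$. By Lemma \ref{reader}(iii), the test of the marked node named in round $k_j$ differs from this number by at most $7\cdot2^{-n_j}$. It therefore has modulus at least $\delta_j/2\ge2^{-k_j}$, and it is positive exactly when $\omega_\infty\in I_j$. All other tests of marked nodes are at most $-2$.

By Lemma \ref{simulate}, the corresponding values of $Z$ have the same signs and modulus at least $cs$. Lemma \ref{triangle} then shows that, for large $s$ and $\omega_\infty\neq0$, the itinerary is exactly $Q(\fr(1/\omega_\infty))$.

By Lemma \ref{seed}, the law of $Q(\fr(1/\omega_\infty))$ converges to $\nu$ in total variation, and $\omega_\infty=0$ has probability zero for large $s$. It remains to bound the probability that $\omega_\infty\in\bigcup_j\mathcal N_j$. Fix $J$. For large $s$ the sets $\mathcal N_1,\dots,\mathcal N_J$ are avoided, since $\omega_\infty\to0$. The union of the others has probability at most $2^{-J}+o(1)$, again by Lemma \ref{seed}. As $J$ is arbitrary, this probability tends to zero.

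The itinerary thus has the limit law $\nu$ on each ball $\OO$, for every absolutely continuous law of $\chi$. Finitely many such balls carry all but an arbitrarily small part of the limit law of $(i,\chi)$. Hence $\nu$ is the switching law of $X$.
\end{proof}

\section{Concluding remarks}\label{conclusion}
Real and simple eigenvalues, asymptotic stability and the cubic form of the equations together impose no restriction on the law of the visits to marked nodes. Nor do they prevent a single aperiodic path from attracting most of a neighbourhood. Any general restriction on these visits must come from further assumptions, for instance on the dimension, on the graph, or on genericity.

The network is robust, but we do not claim that its switching law is. The proof uses the exact relations \eqref{mix} and every digit of $\theta$. Some such limitation is unavoidable: a system has at most one switching law, so in a finite-dimensional family only countably many laws can persist on open sets of parameters. The dimension depends only on the alphabet, but it is large and we have not tried to reduce it. In Theorem \ref{main}, unlike Theorem \ref{path}, successive letters may be separated by many circuits. We leave open whether an aperiodic path can be f.a.s.\ for an open set of coefficients in \eqref{ode}.

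\appendix
\section{Passage maps for cycles with detours}\label{app}

\begin{proof}[Proof of Lemma \ref{passage}]
Write $\vartheta=\sum_{w\notin F}y_w$, $Y=Y_{v'}$ and $t^\circ=t-Y(t)$. Consider an initial time interval on which $Y\le H/4$ and $\vartheta(t)\le ne^{-H/5-t}$. For $v$ preceding $w$ in $F$, property (P1) gives
$$
\frac{d}{dt}\log\frac{y_w}{y_v}=\sum_{v''}y_{v''}(a_{v''w}-a_{v''v})\ge c .
$$
Since $y_vy_w\le e^{-|\log(y_w/y_v)|}$, the integral of $y_vy_w$ is bounded. Both $1-\max y_v$ and $|\bar a|$ are at most $C\sum_{v\ne w}y_vy_w$. So (ii) holds on this interval.

For $w\notin F$, equation \eqref{log} together with (P2) and (P3) gives
\begin{equation}\label{outside}
u_w(t)\ge H+\tfrac K4t^\circ-Y-C\ge\tfrac H2+\tfrac K4t^\circ\ge\tfrac H4+t .
\end{equation}
This strictly improves the assumed bound on $\vartheta$. By continuity, (i) and (ii) hold as long as $Y\le H/4$. If $Y$ never reached $H/4$, then (i) would give $y_{v'}\to1$, a contradiction.

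For (iii), let $w\in F\setminus\{v'\}$. While $y_{v'}\le y_w$, we have $y_{v'}\le y_{v'}/y_w\le1$ and this ratio grows exponentially. So $Y\le C$ during that period. Afterwards, (P1) and (P2) show that $\log(y_{v'}/y_w)$ grows at a rate at least $\frac K4y_{v'}-C\vartheta$. Hence
$$u_w(\tau)\ge\tfrac K4\big(\tfrac H4-C\big)-C\ge2H .$$
For $w\notin F$, the bound $u_w(\tau)\ge H/2$ is part of \eqref{outside}. If also $u_{v'}(0)\ge H$, then $u_{v'}(\tau)\le1$ and (P3) give $2t^\circ\ge H-C$ at $t=\tau$. Then \eqref{outside} yields $u_w(\tau)\ge2H$.

If some coordinates vanish, they remain zero. The arguments above apply to the others, except for the finiteness of $\tau$.

For (iv), extend the equations for $(u,Y)$ to all $u\in\R^n$ by putting $y_w=e^{-u_w}/\sum_ve^{-u_v}$. The extended flow commutes with adding multiples of $(1,\dots,1)$ to $u$. The first and second derivatives of $y$ with respect to $u$ are $O(1-\max y_v)$, and hence so are those of the vector field. By (ii) and Gronwall's inequality, the first and second derivatives of the flow are bounded at each fixed time in $[0,\tau]$. The same argument in reversed time bounds the inverse of the first derivative. Finally, $\tau$ is defined by $Y(\tau)=H/4$, and $\dot Y(\tau)\ge1/2$. The implicit function theorem gives the bounds for $\tau$ and $u(\tau)$.
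\end{proof}

\begin{proof}[Proof of Lemma \ref{triangle}]
We drop the index $i$ and write $I(t,t')=\int_t^{t'}\bar a$, which is $O(1)$. Let $t^*$ be the unique time at which $y_\alpha=y_\beta$. By Lemma \ref{passage}(i), both $Y_\beta(t^*)$ and $Y_\alpha(\tau)-Y_\alpha(t^*)$ are bounded.

Apply \eqref{log} to $u_\beta$ on $[0,\tau]$ and to $u_\gamma$ on $[0,t^*]$. Since $u_\alpha(0)$ and $u_\beta(\tau)$ are $O(e^{-H})$, we obtain
\begin{equation}\label{exact}
\begin{split}
Z={}&T-u_\gamma(t^*)+\lambda\big(Y_\alpha(\tau)-Y_\alpha(t^*)\big)-a_{\beta\gamma}Y_\beta(t^*)\\
&+I(0,t^*)-\lambda I(0,\tau)+O(e^{-H/4}).
\end{split}
\end{equation}
In particular, $Z=T-u_\gamma(t^*)+O(1)$.

Suppose first that $y_\gamma(t^*)\le y_\alpha(t^*)$, so that $y_\alpha(t^*)\ge1/4$. Compare $y_\gamma$ with $y_\alpha$ before $t^*$ and with $y_\beta$ after $t^*$. This shows that $\gamma$ is not visited and that
$$y_\gamma(t)\le4y_\gamma(t^*)e^{-c|t-t^*|}.$$
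Hence $T\le C$ and $u_\gamma(t^*)=-Z+O(1)$. It follows that $Z\le C$ and $T+\sup y_\gamma\le Ce^Z$.

Suppose next that $y_\gamma(t^*)>y_\alpha(t^*)$. By monotonicity of the ratios, $\gamma$ is visited exactly once. Now $u_\gamma(t^*)\le\log4$, so $T=Z+O(1)$ and $Z\ge-C$. The two cases together give $T=Z^++O(1)$ and (i). They also show that a large $Z$ forces the second case.

In that case \eqref{log} gives
$$
u_\alpha(t^*)=|a_{\gamma\alpha}|\,Y_\gamma(t^*)+O(1),\qquad
u_\beta(t^*)=\lambda^{-1}\big(T-Y_\gamma(t^*)\big)+O(1).
$$
These two numbers are equal, so both are at least $cZ-C$. Comparing with $y_\gamma$, we find that $y_\beta$ before $t^*$, and $y_\alpha$ after $t^*$, are at most $Ce^{-cZ-c|t-t^*|}$. Thus $u_\gamma(t^*)$, $Y_\beta(t^*)$ and $Y_\alpha(\tau)-Y_\alpha(t^*)$ are all $O(e^{-cZ}+e^{-H/4})$.

It remains to show that $I(0,t^*)$ and $I(t^*,\tau)$ are constants up to the same error. On $[0,t^*]$, put $f=\log(y_\gamma/y_\alpha)$, $\pi=e^f/(1+e^f)$ and $\vartheta'=1-y_\alpha-y_\gamma$. Then
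$$
\dot f=\lambda(1-\pi)+|a_{\gamma\alpha}|\pi+O(\vartheta'),\qquad
\bar a=(\lambda-|a_{\gamma\alpha}|)\pi(1-\pi)+O(\vartheta').
$$
So $\bar a=\Gamma(f)\dot f+O(\vartheta')$ for a fixed function with $|\Gamma(f)|\le Ce^{-|f|}$. The variable $f$ runs from below $1-H$ to above $cZ-C$, and $\int_0^{t^*}\vartheta'=O(e^{-cZ}+e^{-H/4})$. Therefore
$$I(0,t^*)=\int_\R\Gamma+O(e^{-cZ}+e^{-H/4}).$$
The same argument with $f=\log(y_\beta/y_\gamma)$ applies to $I(t^*,\tau)$. Substituting in \eqref{exact} proves (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aguiar} M.A.D. Aguiar, Is there switching for replicator dynamics and bimatrix games? \emph{Physica D} 240 (2011).
\bibitem{ACL} M.A.D. Aguiar, S.B.S.D. Castro and I.S. Labouriau, Dynamics near a heteroclinic network, \emph{Nonlinearity} 18 (2005).
\bibitem{ADP} H.N. Alishah, P. Duarte and T. Peixe, Asymptotic Poincar\'e maps along the edges of polytopes, \emph{Nonlinearity} 33 (2020).
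\bibitem{AFP} G.P. Andrade, R. Frongillo and G. Piliouras, No-regret learning in games is Turing complete, \emph{ACM Conference on Economics and Computation} (2023).
\bibitem{AP} P. Ashwin and C. Postlethwaite, On designing heteroclinic networks from graphs, \emph{Physica D} 265 (2013).
\bibitem{BL} C. Bick and A. Lohse, How many points converge to a heteroclinic network in an aperiodic way? arXiv:2410.11383.
\bibitem{CG} S.B.S.D. Castro and L. Garrido-da-Silva, Finite switching near heteroclinic networks, arXiv:2211.04202.
\bibitem{CL} S.B.S.D. Castro and A. Lohse, Switching in heteroclinic networks, \emph{SIAM J. Appl. Dyn. Syst.} 15 (2016); arXiv:1510.00178.
\bibitem{CV} E. Colli and E. Vargas, Non-trivial wandering domains and homoclinic bifurcations, \emph{Ergodic Theory Dynam. Systems} 21 (2001).
\bibitem{HK} A.J. Homburg and J. Knobloch, Switching homoclinic networks, \emph{Dyn. Syst.} 25 (2010).
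\bibitem{KNS} S. Kiriki, Y. Nakano and T. Soma, Pluripotency of wandering dynamics, arXiv:2404.00337.
\bibitem{KS} V. Kirk and M. Silber, A competition between heteroclinic cycles, \emph{Nonlinearity} 7 (1994).
\bibitem{Melbourne} I. Melbourne, An example of a non-asymptotically stable attractor, \emph{Nonlinearity} 4 (1991).
\bibitem{Moore} C. Moore, Unpredictability and undecidability in dynamical systems, \emph{Phys. Rev. Lett.} 64 (1990).
\bibitem{MY} M. Morrison and L.-S. Young, Chaotic heteroclinic networks as models of switching behavior in biological systems, arXiv:2208.10654.
\bibitem{Podvigina} O. Podvigina, Behaviour of trajectories near a two-cycle heteroclinic network, \emph{Dyn. Syst.} 38 (2023).
\bibitem{PCL} O. Podvigina, S.B.S.D. Castro and I.S. Labouriau, Asymptotic stability of robust heteroclinic networks, \emph{Nonlinearity} 33 (2020).
\bibitem{PD} C.M. Postlethwaite and J.H.P. Dawes, Regular and irregular cycling near a heteroclinic network, \emph{Nonlinearity} 18 (2005).
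\bibitem{SS} H.T. Siegelmann and E.D. Sontag, Analog computation via neural networks, \emph{Theoret. Comput. Sci.} 131 (1994).
\end{thebibliography}

\end{document}
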